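\documentclass[pre,preprint,a4paper]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Critical Mass for Chaos in Kicked Ratchets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a ratchet driven by alternating delta kicks is chaotic. The overdamped model never is, so we give the particle a mass. For any analytic potential with one nondegenerate well and barrier per period, any mass, and all but countably many kick strengths, we find the complete dynamics at long driving period, including the exact topological entropy. In this regime chaos occurs if and only if the mass exceeds a critical value, which is fixed by the minimal speed of a Fisher--KPP front. For the standard biharmonic ratchet with friction $\gamma$ this value is $\gamma^2/(2^{3/2}3^{3/4})$. Above it there are strange attractors for a set of kick strengths of positive measure, and for a heavy enough particle they can carry any prescribed rational current. When a square wave is added to the kicks, we obtain the exact critical mass with no restriction on the period.
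\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An asymmetric periodic potential can turn a force of zero mean into directed motion. This ratchet effect is used to model molecular motors and to guide colloids, cold atoms and vortices \cite{Reimann}. It does not need noise. Simulations of deterministic ratchets with inertia show chaotic transport and current reversals \cite{Jung,Mateos}, and it is natural to ask how simple a chaotic ratchet can be.

Zarlenga et al.\ \cite{Zarlenga} proposed an overdamped particle driven by alternating delta kicks as a minimal example. They located the stripes of parameter space in which it carries a current, derived a one-dimensional map, and reported chaos near tangent bifurcations of that map. However, the period map of an overdamped rocking ratchet is an invertible circle map \cite{Ajdari,Salgado}. This remains true with delta kicks, and it rules out chaos. A small mass does not help. Levi \cite{Levi} and Qian et al.\ \cite{Qian} showed that a sufficiently damped forced pendulum still reduces to a circle map. Martins \cite{Martins} showed that beyond their bound a suitably chosen force destroys the invariant circle. These results do not say at what mass a given drive produces chaos.

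Proofs of chaos in driven oscillators usually give sufficient conditions. Melnikov's method treats perturbations of a separatrix loop \cite{Salam}. Computer-assisted proofs treat selected parameter values or ranges, most recently for the undamped driven pendulum \cite{Capinski} and for a damped kicked oscillator \cite{Citro}. Horseshoes also arise from slow switching between two planar flows \cite{Cheng}. Wang and Young \cite{WY02} obtained strange attractors by kicking a limit cycle, and Ott \cite{Ott} by kicking a weakly stable focus. Both constructions need the product of shear and kick strength to be large compared with the damping.

In this work we solve the kicked ratchet with inertia at long period, with no smallness or largeness condition on the damping or on the kicks. The key observation is that a uniformly kicked unstable manifold can be tangent to a stable manifold only at the bottom of a well. This allows us to count all their intersections, and it gives the exact entropy and a necessary and sufficient condition for chaos. The same tangencies produce strange attractors at every mass above the threshold. The tools that take us from intersections to orbits are known ones. They are Shilnikov's boundary value problem \cite{Shilnikov}, continuation from an anti-integrable limit \cite{Aubry}, rescaling at a tangency \cite{PalisTakens}, and the theory of H\'enon-like attractors \cite{BC,MV,WY01,WY08}.

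The paper is organized as follows. In Sec.~\ref{sec:rat} we define the model, state the results and compute the critical mass. In Sec.~\ref{sec:map} we derive an analytical map and use it to complete the proofs. Section~\ref{sec:periodic} treats other periodic forces, and Sec.~\ref{sec:conclusions} contains the conclusions.

\section{The kicked ratchet with inertia: transport and critical mass}
\label{sec:rat}

We consider
\begin{equation}
\label{eq:model}
m\ddot x+\gamma\dot x=R(x)+J\sum_i(-1)^i\delta(t-iT/2),\qquad R=-U',
\end{equation}
with $\gamma,J>0$. The potential $U$ is real analytic and $2\pi$-periodic. Its only critical points in a period are a nondegenerate maximum $x_u$ and a nondegenerate minimum $x_s\in(x_u,x_u+2\pi)$. We put $k=U''(x_s)$. The model of Ref.~\cite{Zarlenga} has $m=0$, $\gamma=0.1109$ and
\begin{equation}
\label{eq:biharmonic}
R(x)=\cos x+\tfrac12\cos2x .
\end{equation}
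The current of an orbit is $\lim_{n\to\infty}[x(nT)-x(0)]/(2\pi n)$. By chaos we mean positive topological entropy $h_{\rm top}$ of the period map $\Phi$.

For $m=0$ a kick is the translation $x\mapsto x\pm J/\gamma$, and the motion between kicks is a flow on the circle. Thus $\Phi$ is an orientation-preserving analytic circle diffeomorphism. Its entropy is zero, all orbits have the same current, and by Denjoy's theorem the motion is quasiperiodic when that current is irrational \cite{KH}. The aperiodic motion described in Ref.~\cite{Zarlenga} is therefore not chaotic.

For $m>0$ we measure time in units of $\sqrt m$ and set
\begin{equation}
c=\gamma/\sqrt m,\qquad P=J/\sqrt m,\qquad \tau=T/(2\sqrt m).
\end{equation}
Between kicks the particle follows the flow $\phi^t$ of
\begin{equation}
\label{eq:free}
\dot x=v,\qquad \dot v=R(x)-cv .
\end{equation}
A kick is the map $K_p(x,v)=(x,v+p)$ with $p=\pm P$, and $\Phi=\phi^\tau K_{-P}\,\phi^\tau K_P$. On the cylinder the flow has one sink $O$ and one saddle $S$. The energy $v^2/2+U$ decreases, so every free orbit tends to $O$ or to $S$, and both branches of the unstable manifold $W^u$ of $S$ tend to $O$.

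Two lists of velocities, both defined by the unforced flow, determine the driven dynamics.
\begin{itemize}
\item \emph{Threshold velocities.} Consider the stable manifold of $(x_u,0)$ in the plane. Away from the saddle its energy exceeds $U(x_u)$, so $v$ never vanishes on it. It is therefore a graph $v=\Sigma(x)$ over the whole line, with
\begin{equation}
\label{eq:sigma}
\Sigma'=-c+R/\Sigma\qquad(x\ne x_u).
\end{equation}
Put $\Sigma_n=\Sigma(x_s+2\pi n)$. The energy grows by at least a fixed amount in each spatial period as we move away from the saddle. Hence $\Sigma_n$ decreases strictly from $+\infty$ to $-\infty$, with $\Sigma_0<0<\Sigma_{-1}$.
\item \emph{Overshoot velocities.} Let $v_j$ list the velocities at all passages of the two branches of $W^u$ through the bottom of the well. Along each branch they alternate in sign. The list may be empty or finite. If it is infinite, then $v_j\to0$.
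\end{itemize}
We call the open interval with end points $\Sigma_n$ and $\Sigma_n-v_j$ a \emph{window}. Let $M(p)$ be the number of pairs $(n,j)$ whose window contains $p$, and put
\begin{equation}
\label{eq:N}
N(p)=1+2M(p).
\end{equation}
We call $P$ \emph{regular} if neither $P$ nor $-P$ is one of the numbers $\Sigma_n$, $\Sigma_n-v_j$. The excluded values form a closed countable set. Our main results are the following.

\medskip
\noindent\textbf{Result 1 (exact dynamics).} \emph{Let $P$ be regular. There is $\tau_0(c,P)$ such that, for $\tau>\tau_0$, the nonwandering set of $\Phi$ consists of an attracting fixed point and a hyperbolic set conjugate to the full shift on $N(P)N(-P)$ symbols. In particular,}
\begin{equation}
\label{eq:entropy}
h_{\rm top}=\ln[1+2M(P)]+\ln[1+2M(-P)].
\end{equation}
\emph{Almost every orbit tends to the fixed point. The currents on the hyperbolic set fill a closed interval with integer end points.}

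\medskip
\noindent\textbf{Result 2 (critical mass).} \emph{Let $m_c=\gamma^2/c_*^2$, with $c_*$ given by Eq.~(\ref{eq:cstar}) below. For $m\le m_c$ the entropy (\ref{eq:entropy}) vanishes for every regular $P$. For $m>m_c$ it is at least $\ln3$ on a nonempty open set of $P$. For the force (\ref{eq:biharmonic}),}
\begin{equation}
\label{eq:mc}
m_c=\frac{\gamma^2}{4k}=\frac{\gamma^2}{2^{3/2}\,3^{3/4}}\simeq0.1551\,\gamma^2 .
\end{equation}

\medskip
\noindent\textbf{Result 3 (strange attractors).} \emph{Let $m>m_c$, and let $P_0$ be any of the numbers $|\Sigma_n-v_j|$. For every sufficiently large $\tau$ there is a set of $P$ near $P_0$, of positive Lebesgue measure, for which $\Phi$ has a strange attractor with an ergodic Sinai--Ruelle--Bowen (SRB) measure. A set of initial conditions of positive area then has a positive Lyapunov exponent. Given any rational number, for all sufficiently large $m$ there are such attractors whose current is that number.}

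\medskip
We first show what $N(p)$ counts. Let $W_n$ be the unstable manifold of the saddle $(x_u+2\pi n,0)$ in the plane, and define
\begin{equation}
H(x,v)=\Sigma(x)-v .
\end{equation}
A point of $W_n$ where $H=p$ is sent by $K_p$ onto the stable manifold of $(x_u,0)$. We call it a \emph{$p$-connection with displacement $-n$}. On the cylinder, the $p$-connections are exactly the points of $W^u$ that $K_p$ sends onto the stable manifold of $S$. A connection is \emph{transversal} if the derivative of $H$ along $W_n$ is not zero there.

Along a branch of $W_n$, Eqs.~(\ref{eq:free}) and (\ref{eq:sigma}) give
\begin{equation}
\label{eq:key}
\dot H=-R(x)\left[1-\frac{v}{\Sigma(x)}\right].
\end{equation}
The friction has cancelled. The branch has less energy than the saddle and the stable manifold has more, so $|v|<|\Sigma(x)|$ and the bracket is positive. Thus $H$ decreases while the particle is to the left of the bottom of its well and increases while it is to the right. In the well with bottom $x_s+2\pi n$ the turning values of $H$ are $\Sigma_n-v_j$. None of them is zero, and each is nondegenerate, since there
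\begin{equation}
\label{eq:nondeg}
\ddot H=kv_j\,(1-v_j/\Sigma_n)\neq0 .
\end{equation}
At the saddles $dH/dx<0$, because $\Sigma'<0$ and $W_n$ has positive slope. All connections are therefore transversal when $P$ is regular.

To count them, let $\chi(y)=1$ for $y>p$ and $\chi(y)=0$ otherwise. A monotone piece of $H$ contributes the absolute change of $\chi(H)$ along it. A connection located at a saddle is counted once by this rule. Consider the branch that enters well $n$ from the left. On it $H$ starts at $\Sigma(x_u+2\pi n)$ and decreases, has turning values alternately below and above $\Sigma_n$, and tends to $\Sigma_n$. Its contribution is
\begin{equation}
\chi\big(\Sigma(x_u+2\pi n)\big)-\chi(\Sigma_n)+2\sum_j\big|\chi(\Sigma_n-v_j)-\chi(\Sigma_n)\big| ,
\end{equation}
where $j$ runs over the overshoots of that branch. In the same way, the branch that enters from the right contributes $\chi(\Sigma_n)-\chi(\Sigma(x_u+2\pi n+2\pi))$ plus twice the corresponding sum. When we add over $n$, the terms outside the sums telescope to $1$. Each term inside a sum is $1$ exactly when $p$ lies in its window. Hence, for regular $P$, \emph{the number of $p$-connections is $N(p)$}.

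We also need some connections that remain transversal when $P$ is not regular. Let $w_+$ and $w_-$ be the speeds at the first overshoot of the right-going and left-going branches, or zero if the branch does not overshoot. On the arc of $W_n$ that runs through the saddle from one well bottom to the next, $H$ is monotone with nonzero derivative. So there is a transversal $p$-connection with displacement $-n$ whenever
\begin{equation}
\label{eq:primary}
\Sigma_n-w_+<p<\Sigma_{n-1}+w_- .
\end{equation}
If there is any overshoot, these intervals cover the real line.

We now prove Result 2. Windows exist exactly when a branch of $W^u$ overshoots. Take one flank of the well, of length $\ell$. Let $y$ be the distance from the bottom and $f(y)=|R|$. On that flank the branch obeys
\begin{equation}
\ddot y+c\dot y+f(y)=0,\qquad y(-\infty)=\ell .
\end{equation}
This is the equation of a front of speed $c$ for the Fisher--KPP equation with reaction term $f$. Here $f>0$ on $(0,\ell)$, and $f$ has simple zeros at both ends. For such $f$, Hadeler and Rothe \cite{HR} proved that a solution going from $\ell$ to $0$ inside $(0,\ell)$ exists if and only if $c\ge\inf_\rho\sup_y(\rho'+f/\rho)$. The infimum is over $C^1$ functions with $\rho(0)=0$, $\rho'(0)>0$ and $\rho>0$ on $(0,\ell)$. Therefore there is an overshoot if and only if $c<c_*$, where
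\begin{equation}
\label{eq:cstar}
c_*=\max_{\rm two\ flanks}\ \inf_\rho\ \sup_{0<y<\ell}\left[\rho'(y)+\frac{f(y)}{\rho(y)}\right].
\end{equation}
This proves the general statement. Letting $y\to0$ shows that $c_*\ge2\sqrt k$.

For the force (\ref{eq:biharmonic}) we have $x_s=-x_u=\arccos[(\sqrt3-1)/2]\simeq1.196$, $U''=\sin x+\sin2x$ and $k=3^{3/4}/\sqrt2\simeq1.612$. We show that $c_*=2\sqrt k$ by giving a trial function on each flank.
\begin{itemize}
\item On the gentle flank $[x_s,2\pi-x_s]$, the curvature $U''$ equals $\pm k$ at the ends, and its interior critical values have modulus less than $0.4$. Thus $f(y)\le ky$, and $\rho=\sqrt k\,y$ suffices.
\item On the steep flank, $f(y)=R(x_s-y)$ with $0<y<2x_s<2.4$. Take $\rho=\sqrt k\,y-by^2$ with $b=0.44$, which is positive there. The required inequality $\rho'+f/\rho\le2\sqrt k$ reads
\begin{equation}
f(y)\le Q(y)\equiv ky+b\sqrt k\,y^2-2b^2y^3 .
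\end{equation}
We have $f(0)=0$, $f'(0)=k$ and $f''(0)/2=3(\sqrt3-1)/4<0.55<b\sqrt k$. For $y\le0.85$ the point $x=x_s-y$ lies in $[1/3,x_s]$. On this interval $-f'''=\sin x+4\sin2x$ is concave and exceeds $2.7$ at both ends. Hence $f'''<-2.7<-12b^2$, and Taylor's formula gives $f\le Q$. On $[0.85,2.4]$ the cubic $Q$ is concave, with $Q(0.85)>1.53$ and $Q(2.4)>1.7$, while $f\le3/2$.
\end{itemize}
This proves Eq.~(\ref{eq:mc}). For the friction used in Ref.~\cite{Zarlenga}, $m_c\simeq1.91\times10^{-3}$.

The thresholds $\Sigma_n$ are the edges of the transport stripes. If $\Sigma_n<p<\Sigma_{n-1}$, a particle kicked from rest at $x_s$ lies between the stable manifolds of two consecutive saddles, and it settles at $x_s-2\pi n$. The current of the fixed point in Result 1 is the sum of these displacements $-n$ for $p=P$ and $p=-P$. Put $w=\sqrt{2[U(x_u)-U(x_s)]}$. Integrating Eq.~(\ref{eq:sigma}) over a flank shows that $|\Sigma_0|$ and $\Sigma_{-1}$ lie between $c\ell$ and $c\ell+w$, each with its own flank length. As $m\to0$ the first two edges thus tend to $J=\gamma\ell$. These are the values $0.2653$ and $0.4315$ of Ref.~\cite{Zarlenga}.

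For $m>m_c$ every stripe edge has chaotic windows attached to it. If $c^2<4k$ the sink is a focus, and the ratio of successive speeds $|v_j|$ on a branch tends to $\exp(-\pi c/\sqrt{4k-c^2})$. There are two branches, and half of the overshoots have each sign. It follows that
\begin{equation}
N(p)\sim\frac2\pi\sqrt{\frac{4km}{\gamma^2}-1}\;\ln\frac1{|p-\Sigma_n|}\qquad(p\to\Sigma_n).
\end{equation}
For the force (\ref{eq:biharmonic}), the entropy per period is therefore unbounded near each stripe edge as soon as $m>m_c$.

\section{Analytical map}
\label{sec:map}

At long period, an orbit that avoids the sink spends almost all its time near the saddle and leaves it only around the kicks. We derive the map for such orbits in three steps. We allow complex values of the variables, so that uniform convergence implies convergence of all derivatives on smaller domains.

\begin{enumerate}
\item \emph{Passage near the saddle.} Choose analytic coordinates $(u,s)$ in which the local unstable and stable manifolds of $S$ are $s=0$ and $u=0$. Then
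\begin{equation}
\dot u=\lambda_1u\,(1+a_1),\qquad \dot s=-\lambda_2s\,(1+a_2),
\end{equation}
where $\lambda_{1,2}>0$ and the functions $a_{1,2}(u,s)$ vanish at the origin. Take $r$ so small that $|a_{1,2}|\le1/2$ in the box $|u|,|s|\le r$. Following Shilnikov \cite{Shilnikov}, we prescribe $s(0)=\sigma$ and $u(\theta)=\bar u$. An orbit in the box with these data is a solution of
\begin{equation}
u(t)=\bar u\,e^{-\lambda_1\int_t^\theta(1+a_1)\,dt'},\qquad
s(t)=\sigma\,e^{-\lambda_2\int_0^t(1+a_2)\,dt'} .
\end{equation}
The right sides send paths in the box to paths in the box. Since $te^{-t/2}$ is bounded, their Lipschitz constant is $O(r)$, uniformly in $\theta$. For small $r$ there is thus exactly one such orbit. Its remaining end values
\begin{equation}
u(0)=\xi(\sigma,\bar u),\qquad s(\theta)=\eta(\sigma,\bar u)
\end{equation}
are analytic, are real for real data, and tend to zero exponentially and uniformly as $\theta\to\infty$.

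\item \emph{Passage through a kick.} Given finitely many connections $z$, fix $L$ so large that each satisfies $\phi^{-L}z=(u^*,0)$ and $\phi^LK_pz=(0,s^*)$, with $|u^*|,|s^*|<r/2$. Near $(u^*,0)$ write
\begin{equation}
\phi^LK_p\,\phi^L(u,s)=\big(g(u,s),\,\sigma(u,s)\big).
\end{equation}
These functions are analytic in $(u,s,P)$ and do not depend on $\tau$. Both $u\circ\phi^L$ and $H$ vanish to first order on the stable manifold. So $g$ is a nonvanishing factor times the value of $H-p$ just before the kick. At a transversal connection this gives $g_u\ne0$. At a turning point of $H$, Eq.~(\ref{eq:nondeg}) gives
\begin{equation}
\label{eq:tangent}
g=g_u=0,\qquad g_{uu}\ne0,\qquad g_P\neq0,\qquad g_s\ne0,
\end{equation}
where the last condition holds because $(g,\sigma)$ is a local diffeomorphism.

\item \emph{The half-period map.} Put $\theta=\tau-2L$, and let $(u_i,s_i)$ be the state a time $L$ before kick $i$. The two passages combine into
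\begin{equation}
\label{eq:map}
g(u_i,s_i)=\xi\big(\sigma(u_i,s_i),u_{i+1}\big),\qquad
s_{i+1}=\eta\big(\sigma(u_i,s_i),u_{i+1}\big).
\end{equation}
At a transversal connection and for large $\tau$, the first equation has a unique solution $u_i$ in a fixed small disc around $u^*$. Thus
\begin{equation}
\label{eq:cross}
u_i=\alpha(s_i,u_{i+1}),\qquad s_{i+1}=\beta(s_i,u_{i+1})
\end{equation}
for $|s_i|\le r_1$ and $|u_{i+1}|\le r/2$, with $r_1$ independent of $\tau$. As $\tau\to\infty$, $\beta$ tends to zero and $\alpha$ tends to a function of $s_i$ alone. Fix any $\kappa\in(0,1)$. After multiplying the coordinate $s$ by a large constant, and then taking $\tau$ large, both functions have Lipschitz constant at most $\kappa$ in the maximum norm.
\end{enumerate}

We now prove Result 1. Assign a $(-1)^iP$-connection to each kick $i\in\mathbb Z$. Equations (\ref{eq:cross}) define a contraction on sequences $(u_i,s_i)$, so exactly one orbit follows this assignment. Different assignments give different orbits. Changing the assignment only for $|i|>n$ moves $(u_0,s_0)$ by $O(\kappa^n)$. These orbits therefore form a compact invariant set $\Lambda$, conjugate to the full shift on $N(P)N(-P)$ symbols.

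For tangent vectors, or for differences of orbits with the same symbol, Eq.~(\ref{eq:cross}) shows that
\begin{equation}
\label{eq:cone}
|\Delta s_i|\le|\Delta u_i|\quad\Longrightarrow\quad
\max(|\Delta u_i|,|\Delta s_{i+1}|)\le\kappa|\Delta u_{i+1}| .
\end{equation}
The same holds backward in time with $u$ and $s$ exchanged, so $\Lambda$ is hyperbolic. The current of an orbit in $\Lambda$ is the mean displacement per period of its connections. Since these can be chosen freely, the currents fill the interval between the smallest and the largest displacement in one period.

It remains to exclude other recurrent orbits. For $\tau\ge1$, one half period replaces $|v|$ by at most $e^{-c}(|v|+P)+\max|R|/c$. So the states just before the kicks enter, and then remain in, a band $|v|\le V$ that does not depend on $\tau$. Since $P$ is regular, there is a small disc $D$ around $O$ whose closure is sent by both kicks into the basin of $O$. For large $\tau$ both half-period maps contract $D$ into itself. This gives the attracting fixed point.

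Consider an orbit whose states before the kicks stay in the band and outside $D$. The following statements hold uniformly over such orbits as $\tau\to\infty$.
\begin{itemize}
\item After the first half period, these states are within $o(1)$ of $W^u\cup\{O\}$. Indeed, this compact set is the global attractor of the gradient-like flow (\ref{eq:free}), and it attracts bounded sets uniformly \cite{Hale}.
\item Each of them is within $o(1)$ of a connection. Any other point of $W^u\cup\{O\}$ is kicked into the open basin of $O$, so states near it reach $D$ at the next kick.
\item Between the two passages through consecutive kicks the orbit stays in the box of step 1. It starts within $o(1)$ of $(0,s^*)$, so it could leave only within $o(1)$ of $(\pm r,0)$. It would then stay within $o(1)$ of the forward orbit of that point, which converges to $O$. The closure of this forward orbit contains none of the points $(u^*,0)$, contrary to the previous statement.
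\end{itemize}
The orbit therefore obeys Eq.~(\ref{eq:cross}) for some sequence of connections. In particular, every nonwandering point other than the attracting fixed point belongs to $\Lambda$. The entropy is carried by the nonwandering set \cite{KH}, and Eq.~(\ref{eq:entropy}) follows.

Finally, by Eq.~(\ref{eq:cone}), the points of a line $s={\rm const}$ that share their first $i$ symbols lie in an interval of length $O(\kappa^i)$. Choose $\kappa<1/\max N(\pm P)$. Then the total length of these intervals tends to zero, and by Fubini's theorem the orbits that never reach $D$ have zero area. This proves Result 1.

We turn to Result 3. At $P=P_0$ there is a connection $z_0$ that satisfies Eq.~(\ref{eq:tangent}). Fix $q\ge1$ and choose transversal connections $z_1,\dots,z_{2q-1}$ for the next $2q-1$ kicks. They exist by Eq.~(\ref{eq:primary}). Let $d$ be the total displacement of $z_0,\dots,z_{2q-1}$. We study the return to the neighborhood of $z_0$ after $q$ periods.

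Prescribe the value $\sigma$ after the passage through $z_0$, and the final value $\bar u=u_{2q}$. The contraction (\ref{eq:cross}), with $s_1=\eta(\sigma,u_1)$, determines all intermediate variables. The return map $(u,s)\mapsto(\bar u,\bar s)$ thus has the form
\begin{equation}
\label{eq:return}
g(u,s)=\hat\xi\big(\sigma(u,s),\bar u\big),\qquad
\bar s=\hat\eta\big(\sigma(u,s),\bar u\big).
\end{equation}
The functions $\hat\xi,\hat\eta$ are analytic in $(\sigma,\bar u,P)$ on a fixed complex neighborhood of $(s^*,u^*,P_0)$, and they tend to zero there as $\tau\to\infty$.

The evolution sends $(\hat\xi,\sigma)$ to $(\bar u,\hat\eta)$ in a time $2q\tau-2L$. In the variables $(x,v)$ its Jacobian is $e^{-c(2q\tau-2L)}$, also for complex orbits. Differentiating this relation with respect to $\bar u$, and taking determinants, we obtain
\begin{equation}
\label{eq:jac}
\partial_{\bar u}\hat\xi\neq0,\qquad
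|\partial_\sigma\hat\eta|\le Ce^{-2qc\tau}|\partial_{\bar u}\hat\xi| ,
\end{equation}
with $C$ independent of $\tau$.

We next center the coordinates on the fold. For constants $(\sigma_c,u_c,P_c)$, replace $s$ by $\zeta=s-\hat\eta(\sigma_c,u)$ and define
\begin{equation}
\Gamma(u,\zeta,P)=g(u,s)-\hat\xi\big(\sigma(u,s),u_c\big).
\end{equation}
We require $\sigma=\sigma_c$ and $\Gamma=\Gamma_u=0$ at $(u,\zeta,P)=(u_c,0,P_c)$. As $\tau\to\infty$ these three equations tend to $\sigma=\sigma_c$ and $g=g_u=0$ on $s=0$. The limit system has the root $(s^*,u^*,P_0)$, which is nondegenerate because $g_Pg_{uu}\ne0$. So for large $\tau$ there is a real solution that tends to this root.

Let $\epsilon=\partial_{\bar u}\hat\xi$ at $(\sigma_c,u_c,P_c)$. It is nonzero and tends to zero. By Eq.~(\ref{eq:jac}), $-\ln|\partial_{\bar u}\hat\xi|$ is a positive harmonic function on a fixed complex ball. Harnack's inequality bounds its gradient near the center by $C|\ln|\epsilon||$, and the Cauchy--Riemann equations give the same bound for the phase. Hence
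\begin{equation}
\label{eq:distortion}
\partial_{\bar u}\hat\xi=\epsilon\,[1+o(1)]
\end{equation}
at distances $O(\epsilon)$ from the center. Now rescale:
\begin{equation}
u=u_c+\epsilon X,\qquad \zeta=\epsilon^2Y,\qquad P=P_c+\epsilon^2A .
\end{equation}
For bounded complex $(X,Y,A)$ we have $\sigma-\sigma_c=O(\epsilon)$. The first of Eqs.~(\ref{eq:return}) says that $\Gamma=\hat\xi(\sigma,\bar u)-\hat\xi(\sigma,u_c)$. After division by $\epsilon^2$ it becomes
\begin{equation}
\tfrac12g_{uu}X^2+g_sY+g_PA+o(1)=\bar X\,[1+o(1)],
\end{equation}
which determines $\bar X$ by Rouch\'e's theorem. The second says that $\bar\zeta=\hat\eta(\sigma,\bar u)-\hat\eta(\sigma_c,\bar u)$. By Eqs.~(\ref{eq:jac}) and (\ref{eq:distortion}) it gives $\bar Y=O(e^{-2qc\tau})$. After multiplying $X$, $Y$ and $A$ by nonzero constants, the return map therefore converges, with all derivatives in $(X,Y,A)$, to
\begin{equation}
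\label{eq:henon}
(X,Y)\mapsto(A-X^2+Y,\;0).
\end{equation}

We apply the following theorem of Wang and Young \cite{WY01,WY08}. Suppose that one-parameter families of embeddings of a rectangle into itself converge in $C^3$ to a family $(F(X,Y,A),0)$, and that the ratio of their Jacobians at any two points is uniformly bounded. Suppose also that $F(\cdot,0,A_*)$ is a Misiurewicz map, that its critical orbit moves transversally with $A$, and that $F_Y\ne0$ at the critical point. Then every family close enough to the limit has an attractor with an ergodic SRB measure, for a set of $A$ of positive measure.

In our case take the root $A_*\simeq1.5437$ of $A^3-2A^2+2A=2$ and the rectangle $|X|\le1.6$, $|Y|\le0.01$. The map (\ref{eq:henon}) sends this rectangle into its interior for $A$ near $A_*$. At $A_*$ the critical orbit of $A-X^2$ lands on the repelling fixed point $X_0=(\sqrt{1+4A}-1)/2$, because $A^2-A=X_0$. This is the Misiurewicz property. Transversality holds because the derivative of $A^2-A-X_0$ is $2A-1-(1+4A)^{-1/2}\neq0$. Clearly $F_Y=1$. The Jacobian condition holds because $\Phi$ has constant Jacobian in $(x,v)$, the chart $(u,s)$ is fixed, and the later changes of variables have constant Jacobian.

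The SRB measure has a positive Lyapunov exponent, and the other exponent is negative because areas contract. It therefore describes a set of initial conditions of positive area \cite{Young}. All orbits in the rectangle repeat the word $z_0\dots z_{2q-1}$, so their current is $d/q$.

To prescribe this current, write the given rational number as $d/q$ with $q\ge2$. Let $m\to\infty$, so that $c\to0$. The energy lost over a fixed distance tends to zero. Hence $w_\pm\to w$, while $\Sigma_n\to-w$ for fixed $n\ge0$ and $\Sigma_n\to w$ for fixed $n<0$. For small $c$ the sink is a focus, and we can choose $z_0$ on the right-going branch of $W_0$, at an overshoot with $|v_j|<c$. It has displacement zero, and $P_0\to w$. For small $c$, condition (\ref{eq:primary}) then holds for $p=-P_0$ with any fixed $n\ge0$, and for $p=P_0$ with any fixed $n\le0$. Take $n=-d$ for one transversal connection of the appropriate sign, and $n=0$ for the others. The total displacement is $d$, which completes the proof of Result 3.

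\section{Other periodic forces}
\label{sec:periodic}

Reference \cite{Zarlenga} also considers square waves and trains of many pulses. We combine the square wave with the kicks by adding to Eq.~(\ref{eq:model}) a force $+F$ after each positive kick and $-F$ after each negative kick, with $F\ge0$. The drive still changes sign after half a period, so it is unbiased. For this family the threshold can be found without any restriction on $T$.

\medskip
\noindent\textbf{Result 4.} \emph{For the force (\ref{eq:biharmonic}), there are values of $(J,F,T)$ with $h_{\rm top}>0$ if and only if}
\begin{equation}
m>m_1\equiv\frac{\gamma^2}{4\max U''}=\frac{4\gamma^2}{\sqrt{414+66\sqrt{33}}}\simeq0.1420\,\gamma^2 .
\end{equation}

\medskip
The necessity of this condition is the overdamping result of Refs.~\cite{Levi,Qian}. We include a short proof that allows kicks and equality. The case $m=0$ again gives a circle diffeomorphism, so let $0<m\le m_1$. The global attractor consists of the solutions whose velocity is bounded for all times. The drive cancels in the difference $y$ of two such solutions, which obeys $\ddot y+c\dot y+a(t)y=0$ with $a\le\max U''\le c^2/4$. For $Z=e^{ct/2}y$ we get
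\begin{equation}
\frac{d^2}{dt^2}Z^2=2\dot Z^2+2\,(c^2/4-a)Z^2\ge0 .
\end{equation}
Also $Z\to0$ as $t\to-\infty$, since $y$ grows at most linearly. So $Z^2$ is nondecreasing, and two such solutions that meet must coincide. Thus $x$ is a coordinate on the compact attractor, and $\Phi$ preserves its order. The map on the attractor extends to a circle homeomorphism, and $h_{\rm top}=0$.

For $m>m_c$, sufficiency follows from Results 1 and 2 with $F=0$. Let $m_1<m\le m_c$, so that $c\ge2\sqrt k>2.5$. The curvature $U''$ is largest at $x_1=\arccos[(\sqrt{33}-1)/8]\simeq0.936$. We choose $F=R(x_1)\simeq0.445$, which moves the bottom of the well to this point during one half period. The flow with force $R-F$ has a saddle at $-x_1$ and a sink at $x_1$. This sink is a focus, since $m>m_1$. The flow with force $R+F$ has a saddle at $-x_2$ and a sink at $x_2\simeq1.518$. Modulo $2\pi$ there are no other equilibria.

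In both flows the force has modulus less than $2$, and each flank is longer than $1.8$. By Eq.~(\ref{eq:sigma}) with $R\pm F$ in place of $R$, a stable manifold has slope below $-c$ on the two flanks next to its saddle. Its speed at their ends therefore exceeds $4.5$, and farther out its slope stays below $-c+2/4.5$. So it is a decreasing graph that takes all real values. On an unstable branch, $|v|\le2/c<1$. The branch is confined between two consecutive stable graphs, so it is bounded and tends to the sink between them.

Let $\Sigma^+$ be the stable graph of the saddle $2\pi-x_2$ for the force $R+F$, and let $\Sigma^-$ be that of the saddle $-x_1$ for $R-F$.
\begin{itemize}
\item For the positive kick, follow the branch that spirals into $(x_1,0)$. At its successive crossings of $x=x_1$, the function $\Sigma^+(x)-v$ is alternately below and above $P_*=\Sigma^+(x_1)>0$. It therefore takes every value $P$ near $P_*$ at least twice.
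\item For the negative kick, the unstable manifolds and the sinks of the flow with force $R+F$ form a connected set. This set extends over all $x$ and has $|v|<1$. On it $\Sigma^-(x)-v$ takes every real value, including $-P$.
\end{itemize}
These two functions are analytic along the branches. So only countably many $P$ correspond to a critical value or to a value at an equilibrium. For any other $P$ near $P_*$ we have two transversal connections for the positive kick and one for the negative kick. Steps 1--3 and the construction of $\Lambda$ in Sec.~\ref{sec:map} use only transversal connections, and they apply unchanged when two different saddles alternate. Thus $h_{\rm top}\ge\ln2$ for large $\tau$, which proves Result 4.

The threshold is the same if the square wave is replaced by $\nu$ equally spaced pulses per half period with the same total impulse, and $\nu$ may be large. The proof of necessity applies as it stands. The time integral of the difference between the two drives is $O(1/\nu)$. Subtracting it from $v$ shows that the period maps converge in $C^1$ on compact sets, so the hyperbolic set persists.

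\section{Conclusions}
\label{sec:conclusions}

A ratchet driven by alternating uniform kicks needs inertia to be chaotic. At long period, chaos appears exactly when a particle released from the top of a barrier overshoots the bottom of the well. This identifies the critical damping with a minimal front speed and gives the closed form (\ref{eq:mc}) for the biharmonic ratchet. The chaotic windows are attached to the edges of the transport stripes, and their entropy is given exactly by Eq.~(\ref{eq:entropy}). At regular kick strengths the chaos is transient. Near the outer end of each window there are strange attractors, although those constructed here occupy intervals of $J$ that shrink exponentially with $T$.

Results 1 and 2 concern a fixed regular kick strength and a sufficiently long period. For the biharmonic ratchet with $F=0$, we have not decided whether other choices of $(J,T)$ give chaos in the narrow range $0.1420\lesssim m/\gamma^2\lesssim0.1551$. When a square wave is allowed, Result 4 settles the question for all periods.

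\end{document}
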